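# Sharp thresholds for the quenching of stable pulses in the slow-fast FitzHugh–Nagumo medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which voltage perturbations return the stable FitzHugh–Nagumo pulse to rest when the time-scale ratio $\gamma$ is small, the regime in which the existing linear theory misses the lower bound on the perturbation width. For slowly varying envelopes we prove a closed formula for the critical amplitude and identify the optimal perturbation. For rectangular perturbations of arbitrary amplitude we determine the outcome everywhere outside three thin strips in parameter space. The critical width is $\ell_*\gamma^{-1}-b\gamma^{-1/2}+o(\gamma^{-1/2})$, and the critical amplitude lies below its singular limit by an explicit multiple of $\gamma\ln(1/\gamma)$. The results hold for the full nonlinear equations and require neither eigenfunctions nor a choice of reference frame. Finally, we compare the formulas with published simulations.

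## I. Introduction

Defibrillation succeeds when a shock leaves no propagating excitation in the heart muscle. The simplest version of this problem concerns one stable pulse in a fibre: how strongly, and over what region, must the voltage be lowered so that the fibre returns to rest? Such *quenching* requires a perturbation of finite size, so it cannot be found by linearizing about the pulse.

Marcotte [1] predicted the critical amplitude by linearizing about the unstable slow pulse, extending a method developed for ignition [2,3]. The prediction needs numerically computed eigenfunctions and one of three heuristic rules for positioning the slow pulse. It is accurate when the slow and fast pulses are similar. The simulations in Ref. [1] also show that successful rectangular perturbations fill a wedge in the plane of width and position, with a large minimal width when the time scales are well separated. None of the three rules reproduces that width. Suppression by time-dependent control was studied in Refs. [4,5].

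The mechanism behind our results has a long history. Singular perturbation theory shows that a front reverses at a particular value of the recovery variable, the Maxwell value [6]. This has been used in formal studies of vulnerability [7] and defibrillation [8,9], and the velocity scale $\sqrt\gamma$ near that value is familiar from front bifurcations [10]. Rigorous work includes sharp-interface limits on finite slow-time intervals [11,12] and the well-posedness of the limiting free-boundary problems [13,14]. These do not decide the fate of a solution at fixed $\gamma$ as $t\to\infty$. The recent stationary barriers of Ref. [15] do hold for all time, but they concern heterogeneous media under a damping condition ($\beta>\alpha$ below) which the parameters of Ref. [1] violate. We know of no earlier proof of a sharp quenching threshold.

We consider the FitzHugh–Nagumo model of Ref. [1] on the line,

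$$
u_t=u_{xx}+f(u)-v,\qquad v_t=\gamma(\alpha u-v),\tag{1}
$$

where $f(u)=u(1-u)(u-\beta)$, $0<\beta<1/2$ and $\alpha>1/4$. The initial state is the stable pulse $(\check u,\check v)$ with a nonnegative function subtracted from its voltage. The pulse is *quenched* if $(u,v)\to0$ uniformly as $t\to\infty$.

Let $m_-<m_+$ be the critical points of $f$. We call $u$ *low* where $u\le m_-$ and *high* where $u\ge m_+$. The excitation *survives* if, for all large $t$, $u$ is high at some point $X(t)$ with $X(t)\to+\infty$.

## II. Theory

In this Section we describe the stable pulse for small $\gamma$ and state the two quenching criteria. Their proofs occupy Sections III and IV and the Appendix.

### A. The stable pulse

For $f(m_-)<w<f(m_+)$, let $u_-(w)<u_0(w)<u_+(w)$ be the roots of $f(u)=w$. The frozen equation

$$
u_t=u_{xx}+f(u)-w\tag{2}
$$

has a front with $u_+$ on its left and $u_-$ on its right. Its speed is

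$$
c(w)=\frac{1+\beta-3u_0(w)}{\sqrt2},\qquad c_0=c(0)=\frac{1-2\beta}{\sqrt2}.
$$

The speed decreases with $w$ and vanishes at the Maxwell value $v_*=f(u_*)$, where $u_*=(1+\beta)/3$. Also $c(2v_*)=-c_0$. Define

$$
\ell(w)=c_0\int_0^w\frac{dw'}{\alpha u_+(w')-w'},\qquad \ell_*=\ell(v_*),\qquad \ell_b=\ell(2v_*).\tag{3}
$$

We use the slow variables $y=\gamma x$ and $\tau=\gamma t$. Let $V(y)$ be the continuous function which vanishes for $y\ge0$, satisfies $V(-\ell(w))=w$ on the plateau $[-\ell_b,0]$, and solves $-c_0V'=\alpha u_-(V)-V$ for $y<-\ell_b$.

We rely on the following existence theorem [16,17]. For small $\gamma$, Eq. (1) has a stable pulse of speed $\check c=c_0+O(\gamma)$. As $\gamma\to0$ its orbit converges to the loop formed by the front at $v=0$, the branch $u_+$, the back at $v=2v_*$, and the branch $u_-$.

We place the origin on the front, with $\check u(0)=1/2$. Convergence of the orbit gives $\check v(x)=V(\gamma x)+o(1)$ and $\check u\le u_+(\check v)+o(1)$ uniformly. It also gives $\check u=u_-(\check v)+o(1)$ when $y$ is outside a neighbourhood of the plateau. For $-\ell_b+\delta\le\gamma x\le0$, with any fixed $\delta>0$, Appendix A gives the sharper bounds

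$$
\check v=V(\gamma x)+O(\gamma),\qquad -C\gamma-Ce^{\sqrt\lambda\,x}\le\check u-u_+(\check v)\le C\gamma,\tag{4}
$$

where $\lambda=f'(\beta)=\beta(1-\beta)$.

### B. General envelopes

The height of the plateau above the local threshold is

$$
\Delta(y)=u_+(V(y))-u_0(V(y)).
$$

Call a bounded function $h\ge0$ *nondegenerate* if there is a finite, possibly empty, union $E\subset[-\ell_b,0]$ of disjoint closed intervals of positive length such that

- $\limsup_{y'\to y}h(y')<\Delta(y)$ in the interior of $E$, and
- $\liminf_{y'\to y}h(y')>\Delta(y)$ on $[-\ell_b,0]\setminus E$.

**Theorem 1.** *Let $u(0,x)=\check u(x)-h(\gamma x)$ and $v(0,x)=\check v(x)$, with $h$ nondegenerate. For all sufficiently small $\gamma$, the pulse is quenched if $E$ is disjoint from $[-\ell_*,0]$, and the excitation survives if $E$ meets $(-\ell_*,0]$.*

For a smooth shape $S\ge0$, the envelope $h=AS$ is nondegenerate for almost every $A>0$ by Sard's theorem. The limiting critical amplitude is therefore

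$$
A_c=\max_{-\ell_*\le y\le0}\frac{\Delta(y)}{S(y)}.\tag{5}
$$

### C. Rectangular envelopes

Now take the perturbations used in Ref. [1], with width $x_s$ and centre $\theta$:

$$
u(0,x)=\check u(x)-A\,\mathbf 1_{[x_-,x_+]}(x),\qquad v(0,x)=\check v(x),\qquad x_\pm=\theta\pm x_s/2.\tag{6}
$$

The left edge creates a new front. Near the Maxwell point this front is almost stalled, and it is driven by the recovery variable which it has itself produced. We will show that its rescaled position obeys

$$
Z'(s)=p+\int_0^s\big[M\big(Z(s)-Z(\sigma)\big)-g\big]\,d\sigma,\qquad M(z)=\frac{d}{dz}(z\coth z).\tag{7}
$$

Here $p$ measures the distance from the Maxwell point, and

$$
a=\sqrt{\frac{1-\beta+\beta^2}{3}},\qquad g=\frac{\alpha u_*-v_*}{\alpha a}.
$$

We have $0<g<1$, because $f(u)<\alpha u$ for $u>0$ and $u_*-a=u_-(v_*)<0$.

**Lemma 1.** *There is a least value $p=p_c$ for which $Z'$ remains positive for all $s\ge0$, and*

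$$
\frac{\sqrt{3\pi}}{2}\,g\;\le\;p_c\;\le\;2\Big[\max_{z>0}\,(1+gz-z\coth z)\Big]^{1/2}.\tag{8}
$$

*For each $\delta>0$ there are $\rho_0,s_1,\nu>0$ with the following property. Suppose a $C^1$ function satisfies (7) with an error of at most $\rho_0(1+|p|+s)$. Then, for $s\ge s_1$, $Z'\ge\nu s$ if $p\ge p_c+\delta$, and $Z'\le-\nu s$ if $p\le p_c-\delta$.*

The proof is in Appendix B. With $\Lambda=\ln(1/\gamma)$, define

$$
W_\gamma=\frac{\ell_*}{\gamma}-\frac{b}{\sqrt\gamma},\qquad b=\frac{c_0\,p_c}{1+g}\sqrt{\frac{2}{3\alpha}},\tag{9}
$$

$$
A_\gamma=1-\beta-\frac{2\alpha(1+\beta)}{c_0\lambda^{3/2}}\,\gamma\Lambda.\tag{10}
$$

**Theorem 2.** *For every $\varepsilon>0$ there are $R,\gamma_0>0$ such that the following holds for $\gamma<\gamma_0$. Let $A>0$ and $x_-<x_+$ satisfy*

$$
|A-A_\gamma|\ge\varepsilon\gamma\Lambda,\qquad |x_-+W_\gamma|\ge\varepsilon\gamma^{-1/2},\qquad |x_+|\ge R.\tag{11}
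$$

*Then the perturbation (6) quenches the pulse if*

$$
A>A_\gamma,\qquad x_-<-W_\gamma,\qquad x_+>0.\tag{12}
$$

*If any inequality in (12) fails, the excitation survives.*

There is no upper restriction on $A$. In the $(x_s,\theta)$-plane, (12) is a wedge with slopes $\pm1/2$ and apex $(W_\gamma,-W_\gamma/2)$.

## III. Methods

Equation (1) does not preserve order. We therefore apply comparison only to its first component, treating $v$ as a forcing, and control $v$ separately. We argue along sequences $\gamma\to0$ and pass to subsequences freely. The letters $C$ and $\nu$ denote positive constants independent of $\gamma$. Fix a compact interval $J\subset(f(m_-),f(m_+))$ whose interior contains $[0,2v_*]$.

We first remove the dependence on large amplitudes in (6). Since $f(u)\ge|u|^3$ for $u<0$, comparison gives $-2-t^{-1/2}\le u\le2$ as long as $|v|\le1$. This bound is integrable, so $v$ changes by $O(\gamma)$ during $0\le t\le1$. The subsolution $-3/[1-(x-x_0)^2]$ also gives $u(t,x_0)\ge-3$ during this time, at points $x_0$ at least unit distance from $[x_-,x_+]$.

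From $t=1$ the solution lies in a large invariant rectangle $|u|\le K$, $|v|\le\alpha K$ [18]. Hence, uniformly in $A$,

$$
|v(t,x)-\check v(x)|\le C\gamma(1+t),\qquad |v_t|\le C\gamma\quad(t\ge1).\tag{13}
$$

For bounded perturbations we enlarge $K$ so that these bounds hold from $t=0$. We use the lower bound $u\ge-K$ only where it has just been established.

**Lemma 2.** *Let $w\in J$, $U'=f(U)-w$ and $|U(0)|\le K$. Suppose that, for $|x-x_0|\le L$, we have $u(0,x)\le U(0)$ and $v\ge w$ up to time $t$. Then*

$$
u(t,x_0)\le U(t)+4Ke^{2t-L}.
$$

*The corresponding lower bound holds when both hypotheses are reversed.*

*Proof.* Since $f'\le1$, adding $4Ke^{2t-L}\cosh(x-x_0)$ to a supersolution gives a supersolution. The sum exceeds $K$ at $x=x_0\pm L$. ∎

Thus data which are a distance $\delta$ below or above $u_0(w)$ become low or high in a time $O(\ln(1/\delta))$. Over long times $t$, only a window of radius $3t$ matters.

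**Lemma 3.** *Let $w\in J$ and $c'<c(w)$. For all small $\eta>0$ there are $R>0$ and a nonincreasing $C^1$ function $\psi$ on $(-\infty,R]$, equal to $u_+(w)-\eta$ on $(-\infty,0]$ and to $-K$ at $R$, with the following property. If $r(t)\ge0$ and $r'=c'$, then $\psi(|x-x_0|-r(t))$ is a subsolution wherever $v\le w$.*

*Proof.* This is the construction of Aronson and Weinberger [19]. Decreasing solutions of $\psi''+c'\psi'+f(\psi)=w$ satisfy $dQ/d\psi=c'-(f-w)/Q$, where $Q=-\psi'$. For $c'<c(w)$ the orbit leaving $u_+$ lies above that of the front. It cannot enter the saddle $u_-$, whose stable direction is less steep at the smaller speed. Below $u_-$ we have $f>w$, so $Q$ cannot vanish and $\psi$ reaches $-K$. By continuity, so does the orbit starting from $(\psi,Q)=(u_+-\eta,0)$. ∎

High intervals therefore expand at any speed below $c(w)$ where $v\le w$; this speed may be negative. The voltage equation is symmetric under $(u,v)\mapsto(2u_*-u,2v_*-v)$. Hence low intervals expand at any speed below $-c(w)$ where $v\ge w$.

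Next take any $\mu\in(0,m_-/3)$, and choose $\nu_0>0$ with $f'\le-\nu_0$ on $(-\infty,3\mu]$.

**Lemma 4.** *Let $q'=\gamma(\alpha u_-(q)-q)$ with initial value in $[0,2v_*]$. Put $\chi=\operatorname{sech}(\sqrt{\nu_0}(x-x_0))$ and*

$$
N(t)=\int\chi\,\big[\alpha\gamma(u-u_-(q))^2+(v-q)^2\big]\,dx.
$$

*Then, for small $\gamma$ and $t\ge1$,*

$$
N'\le-2\gamma N+C\gamma|q'|+C\gamma\int_{\{u>3\mu\}}\chi\,dx.\tag{14}
$$

*Moreover, there is $\delta_0>0$, independent of $\gamma$, such that a solution with $\sup(|u|+|v|)\le\delta_0$ at some time tends uniformly to rest.*

*Proof.* Put $z=u-u_-(q)$. The cross terms in $N'$ cancel. Diffusion contributes at most $\alpha\gamma\int\chi''z^2\le\alpha\gamma\nu_0\int\chi z^2$. The reaction contributes at most $-2\alpha\gamma\nu_0\chi z^2$ where $u\le3\mu$, and $O(\gamma\chi)$ elsewhere. The remaining terms are $-2\gamma\int\chi(v-q)^2$ and $O(\gamma|q'|)$. This proves (14).

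For the last claim, restart the clock and take $q=0$. While $u\le3\mu$, Eq. (14) bounds the $L^2$ norm of $v$ on every unit interval by $C\delta_0e^{-\gamma t}$. Since $|u|_t\le|u|_{xx}-\nu_0|u|+|v|$, the heat kernel gives $\sup|u|\le C\delta_0e^{-\gamma t}$. For small $\delta_0$ the condition $u\le3\mu$ therefore persists, and the second equation of (1) gives $v\to0$ uniformly. ∎

The last ingredient says that the leading edge of a disturbance cannot advance quickly without producing a fully excited region nearby. It is proved in Appendix C.

**Lemma 5.** *Fix $w_1\in[0,v_*)$ and $c_1,\eta,R>0$, and let $T$ be sufficiently large. Suppose $u$ solves (2) with $0\le w\le w_1$, $|u|\le K$, and $u(0,x)\le2\mu$ for $x\ge0$. Then at some time in $[T,2T]$, either*

*(a) $u\le\mu$ on $[c_1T,\infty)$, or*

*(b) $u\ge u_+(w)-\eta$ on $[X-R,X+R]$ for some $X\in[0,c_1T]$.*

## IV. Results

In this Section we first give conditions for survival and for collapse, which prove Theorem 1. We then resolve the neighbourhoods of the critical amplitude and the critical width, and deduce Theorem 2.

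### A. Survival

**Proposition 1.** *Suppose that at some time $t_0\ge1$ the following hold.*

1. *The function $v(t_0,y/\gamma)$ converges uniformly to a uniformly continuous function with values in $[0,2v_*]$, whose supremum on $[y_0,\infty)$ is less than $v_*$.*
2. *The voltage is high on an interval of diverging length centred at $X_0$, and low on $[Y_0,\infty)$, where $\gamma X_0\to y_0$ and $\gamma Y_0\to y_0$.*

*Then the excitation survives for small $\gamma$.*

*Proof.* Choose $w_1<w_2<v_*$ with $w_1$ above the stated supremum. Choose $\mu$ with $3\alpha\mu\le w_1$, and $c_1\in(0,c(w_2))$. Take $\psi,\eta,R$ from Lemma 3 for $(w_2,c_1)$, with $\psi(0)>m_+$. Then fix a large $T$ in Lemma 5.

We construct times $t_j$ and positions $X_j,Y_j$ such that

$$
u(t_j,x)\ge\psi(|x-X_j|)\ \text{ for }|x-X_j|\le R,\qquad u(t_j,x)\le2\mu\ \text{ for }x\ge Y_j,\tag{15}
$$

and $Y_j-X_j\le G:=\max(Y_0-X_0,5T)=o(1/\gamma)$. Each step will also satisfy

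$$
\begin{gathered}
T\le t_{j+1}-t_j\le2T,\qquad Y_{j+1}\ge Y_j+c_1T,\\
u\le3\mu\quad\text{on }[t_j,t_{j+1}]\times[Y_j+5T,\infty).
\end{gathered}\tag{16}
$$

By Lemma 2, (15) holds for $j=0$ after bounded increases of $t_0$ and $Y_0$. Suppose the construction has reached $t_j$. All errors below are uniform in $j$.

*The excited region persists.* By (16), a point $x\ge X_j-R-2T$ has had $u>3\mu$ for a total time at most $C(G+T)$ since $t_0$. At all other times $v_t\le\gamma(w_1-v)$. Hence $v\le w_1+o(1)<w_2$ at these points up to time $t_j+2T$. Lemma 3 gives

$$
u(t,x)\ge\psi\big(|x-X_j|-c_1(t-t_j)\big),\qquad t_j\le t\le t_j+2T,\tag{17}
$$

wherever the right side is defined.

*The medium ahead is locally uniform.* For $x_0\ge Y_j$, apply (14) with $q(t_0)$ equal to the limiting value of $v(t_0,\cdot)$ at $y=\gamma x_0$. Then $N(t_0)=o(1)$, and $\int|q'|\,dt\le w_1$ because $q$ is monotone. By (16), the time integral of the last term of (14) is at most

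$$
C\gamma T\sum_{i<j}\int_{-\infty}^{Y_i+5T}\chi\,dx=O(\gamma),
$$

since the summands decay geometrically in $j-i$. Thus $v$ is within $o(1)$ of the constant $w=q(t_j)\in[0,w_1]$ in $L^2(\chi\,dx)$, throughout $[t_j,t_j+2T]$. By Duhamel's formula and Gronwall's inequality, $u$ is within $o(1)$ of the solution of (2) with data $u(t_j,\cdot)$. This holds uniformly on that time interval and on any fixed window about $x_0$.

*The next step.* For $x_0\ge Y_j+5T$, this approximation and Lemma 2 give $u(t,x_0)\le3\mu$ on $[t_j,t_j+2T]$, and $u(t,x_0)\le2\mu$ on the second half of that interval. For $x_0=Y_j$, apply Lemma 5 to the frozen solution and let it determine $t_{j+1}$.

In case (a), set $Y_{j+1}=Y_j+c_1T$ and $X_{j+1}=X_j+c_1T$; the lower bound in (15) follows from (17). In case (b), set $Y_{j+1}=Y_j+5T$ and $X_{j+1}=Y_j+X$; the lower bound follows from $u_+(w)\ge u_+(w_1)>u_+(w_2)$.

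This completes the induction. Since $X_j\to\infty$, Eq. (17) proves survival. ∎

### B. Collapse

Let $E\subset[-\ell_b,0]$ be a finite union of disjoint closed intervals, now allowing single points. We say that $u$ has *pattern* $E$ if, at some time $o(1/\gamma)$, it is high on each compact subset of the interior of $E$ and low outside each neighbourhood of $E$, for small $\gamma$. These sets refer to the variable $y$.

**Proposition 2.** *The following hold for small $\gamma$.*

*(i) If $u$ has a pattern $E\subset[-\ell_b,-\ell_*)$, the pulse is quenched.*

*(ii) Suppose $u$ has pattern $[-\ell_b,-\ell_*]$. Let $y=\Gamma(\tau)$, $0\le\tau\le\tau_0$, be a Lipschitz curve starting at $-\ell_*$. Suppose that, within a fixed distance of this curve and for $\tau>0$, $u$ is high on compact sets to its left and low on compact sets to its right. Then the pulse is quenched if $\Gamma'\le-\nu\tau$, and the excitation survives if $\Gamma'\ge\nu\tau$.*

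*Proof.* Restart the clock when the pattern appears. We construct a limiting motion and show that the solution follows it.

*The limiting motion.* Move the left and right ends of each interval of $E$ by

$$
y_l'=-c\big(V(y_l-c_0\tau)\big),\qquad y_r'=c\big(V(y_r-c_0\tau)\big).\tag{18}
$$

In case (ii), take $\tau_0$ small and let the right end follow $\Gamma$ up to time $\tau_0/2$. After that time use (18) if $\Gamma$ decreases, and stop the construction if $\Gamma$ increases. Call an end *free* while it obeys (18).

The back of the pulse, $y=c_0\tau-\ell_b$, solves the first equation, so the intervals stay on the plateau. At a free end $y-c_0\tau$ is nonincreasing and less than $-\ell_*$. Free ends therefore move inward at speeds bounded away from zero, and meet in finite time.

Let $\bar v(0,y)=V(y)$ and $\bar v_\tau=\alpha u_\pm(\bar v)-\bar v$, with the upper sign inside the moving intervals and the lower sign outside. Then $\bar v$ is uniformly continuous, takes values in $[0,2v_*]$, and is Lipschitz near the free ends. At a free end $\bar v=V(y-c_0\tau)$, so its outward velocity is $c(\bar v)$. We continue the ends by this law for a short time after they meet.

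*Tracking.* Fix a finite slow-time interval, and define

$$
e(\tau)=\limsup_{\gamma\to0}\ \sup_{\tau'\le\tau,\;y}\big|v(\tau'/\gamma,y/\gamma)-\bar v(\tau',y)\big|.
$$

By (13), $e$ is Lipschitz and $e(0)=0$. We work on the interval where $e$ stays below a small fixed constant, so that $v\in J$.

Surround each free end by an open tube of half-width $d(\tau)$, where

$$
d'=C_1(d+e),\qquad d(0)=d_0>0.\tag{19}
$$

Here $d_0$ is small and $C_1$ exceeds the Lipschitz constants of $c$ and of $c(\bar v)$ near the free ends. Give $\Gamma$ a tube of half-width $d_0$. Discard two colliding tubes once their outer boundaries have crossed.

We claim that each point outside the tubes with $\tau\ge d_0/8$ has a neighbourhood on which $u$ is high or low for small $\gamma$, in agreement with the limiting motion. Lemma 2 proves this at $\tau=d_0/8$. It also proves it uniformly for all sufficiently large $|y|$. If the claim fails, there is therefore an earliest point of failure.

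Lemma 2, applied from a slightly earlier time, shows that this point lies on the boundary of a tube. By hypothesis it is not on the tube of $\Gamma$. Near a free right end, (19) gives

$$
(y_r-d)'<c\big(\bar v(\tau,y_r-d)+e\big),\qquad (y_r+d)'>c\big(\bar v(\tau,y_r+d)-e\big).
$$

Thus each boundary advances more slowly than the phase behind it can spread. Apply Lemmas 2 and 3 from a slightly earlier time, on a short interval adjacent to that boundary. The supposed point of failure then has the required neighbourhood. Left ends are symmetric, so the claim holds. The single point at which a high region closes may be counted as part of the tubes.

Outside the tubes, Lemma 2 now gives $|u-u_\pm(\bar v)|\le Ce+o(1)$. A fixed $y$ spends a slow time at most $Cd(\tau)$ in the free tubes, and at most $C\sqrt{d_0}$ in the tube of $\Gamma$. Integrating the equation for $v$ and using (19), we obtain

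$$
e(\tau)\le C\sqrt{d_0}+C\int_0^\tau e(\tau')\,d\tau'.
$$

Letting $d_0\to0$ gives $e=0$. By continuity this holds on the whole fixed time interval.

*The outcome.* After all intervals have vanished, $\bar v_\tau\le-\bar v$ everywhere. At a sufficiently late fixed $\tau$ we thus have $\sup(|u|+|v|)\le\delta_0$, and Lemma 4 gives quenching. If instead $\Gamma$ increases, then $\bar v\le v_*e^{-\tau}$ to its right. Proposition 1 applies at $\tau=\tau_0/2$ with $y_0=\Gamma(\tau_0/2)$. ∎

*Proof of Theorem 1.* By nondegeneracy, (13) and Lemma 2, $u$ has pattern $E$ at time $\Lambda$. If $E$ is disjoint from $[-\ell_*,0]$, apply Proposition 2(i). If $\max E>-\ell_*$, apply Proposition 1 with $y_0=\max E$, letting $\gamma X_0$ and $\gamma Y_0$ approach $y_0$ sufficiently slowly. ∎

### C. Critical amplitude

When $A$ is close to $1-\beta$, the top of the pulse is placed near the unstable state $u=\beta$. It needs a time of about $\Lambda/\lambda$ to depart from that state. Meanwhile the rest state invades from the right at speed $2\sqrt\lambda$. The outcome is therefore decided a distance $2\Lambda/\sqrt\lambda$ behind the front, where the plateau is lower and the threshold is higher.

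**Proposition 3.** *Consider the perturbation (6), with $\varepsilon>0$ fixed.*

*(i) If $A\le A_\gamma-\varepsilon\gamma\Lambda$, the excitation survives for small $\gamma$.*

*(ii) Suppose $A\ge A_\gamma+\varepsilon\gamma\Lambda$, $x_+\to\infty$ and $\gamma x_-\to y_-\in[-\infty,0)$. Then $u$ has pattern $[-\ell_b,y_-]$, understood to be empty if $y_-<-\ell_b$.*

*Proof.* We may assume $\varepsilon$ is small. Put

$$
k_0=\frac{\alpha}{c_0},\qquad \kappa=\frac{k_0(1+\beta)}{\lambda},\qquad \sigma_\pm=\frac{2}{\sqrt\lambda}\pm\frac{\varepsilon}{\kappa},
$$

so that $A_\gamma\mp\varepsilon\gamma\Lambda=1-\beta-\kappa\sigma_\pm\gamma\Lambda$. The function $z=u-\beta$ satisfies

$$
z_t=z_{xx}+\lambda z+z^2(1-2\beta-z)-v.\tag{20}
$$

We work on $|x|\le B\Lambda$ and $t\le\Lambda/\lambda$, with $B$ large and fixed. The boundary term from Lemma 2 handles the ends of this window, and it is $O(\gamma^2)$ on $|x|\le B\Lambda/2$. By (4), (13) and Appendix A,

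$$
-o(\gamma\Lambda)-C\gamma t\le v+k_0\gamma x\le o(\gamma\Lambda)+C\gamma t+C\gamma e^{\sqrt\lambda x}.\tag{21}
$$

The linear equation $\zeta_t=\zeta_{xx}+\lambda\zeta+k_0\gamma x$ has the solutions

$$
\zeta_\pm=\kappa\gamma(\sigma_\pm\Lambda+x)e^{\lambda t}-\frac{k_0\gamma x}{\lambda},\qquad \zeta_\pm(0,x)=\kappa\sigma_\pm\gamma\Lambda+\frac{k_0\gamma x}{1-\beta}.
$$

(i) Since $u_+'(0)=-1/(1-\beta)$, Eq. (4) gives

$$
z(0,x)\ge\zeta_+(0,x)-o(\gamma\Lambda)-Ce^{\sqrt\lambda x},
$$

whatever $x_\pm$ may be. The nonlinear term in (20) is nonnegative for $z\le1-2\beta$. Subtract from $\zeta_+$ the linear responses to the errors in the data and in (21). The result is a subsolution up to the time $t_1$ defined by $\gamma\Lambda e^{\lambda t_1}=\eta$, where $\eta>0$ is small and fixed. Hence

$$
z\ge\zeta_+-o(\gamma\Lambda)e^{\lambda t}-Ce^{\sqrt\lambda x+2\lambda t}\qquad(|x|\le B\Lambda/2,\ t\le t_1).
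$$

At $t=t_1$ the last term is $O(\Lambda^{-2})$ for $x\le-2\Lambda/\sqrt\lambda$. Therefore

$$
z(t_1,x)\ge\frac{\varepsilon\eta}{3}\quad\text{for}\quad-\Big(\frac{2}{\sqrt\lambda}+\frac{\varepsilon}{2\kappa}\Big)\Lambda\le x\le-\frac{2\Lambda}{\sqrt\lambda}.
$$

By Lemma 2, after a further bounded time $u$ is high on the middle half of this interval and low for $x\ge C\Lambda$. Proposition 1 applies with $y_0=0$.

(ii) Now $z(0,x)\le\zeta_-(0,x)+o(\gamma\Lambda)$ on the window, and $u(0,x)\le\beta/2$ for all $x\ge0$. Let $t_2=(1-\varepsilon')\Lambda/\lambda$, with $\varepsilon'>0$ small. Add to $\zeta_-$ the linear responses to the errors, and also $C(\gamma\Lambda)^2e^{2\lambda t}$ to absorb the nonlinear term. This gives a supersolution up to $t_2$, because $\gamma\Lambda e^{\lambda t_2}=\gamma^{\varepsilon'}\Lambda\to0$. Thus

$$
z\le\zeta_-+o(\gamma\Lambda)e^{\lambda t}=o(1)\qquad(|x|\le B\Lambda/2,\ t\le t_2).\tag{22}
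$$

In particular,

$$
z(t_2,x)\le-\gamma^{\varepsilon'}\quad\text{for}\quad-\frac{B\Lambda}{2}\le x\le-\Big(\frac{2}{\sqrt\lambda}-\frac{\varepsilon}{2\kappa}\Big)\Lambda.\tag{23}
$$

To cover the remaining points, take $0<c_2<2\sqrt\lambda$. Then $\beta$ is a focus of $\varphi''+c_2\varphi'+f(\varphi)=0$. For small $\eta$, the solution starting at $(\varphi,\varphi')=(\beta-\eta,0)$ increases on an interval $[0,R]$ to a value above $\beta$. This remains true when a small positive constant is added to $f$. Use the latter solution, extended by $\beta-\eta$ to negative arguments.

Since $v\ge-o(1)$, the function $\varphi(R-x-c_2t)$ is a supersolution on $-c_2t\le x\le B\Lambda/2$. It lies above $u$ initially, on the left boundary by (22), and on the right boundary by Lemma 2. Hence $u(t_2,x)\le\beta-\eta$ for $R-c_2t_2\le x\le B\Lambda/2$. Choose $c_2$ near $2\sqrt\lambda$ and $\varepsilon'$ small, so that this interval overlaps that of (23).

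Lemma 2 now makes $u$ low on $x\ge-B\Lambda/4$ at a time $C_2\Lambda$. We choose $C_2$ independently of $B$, and large enough that any margin of at least $\gamma$ below threshold is sufficient in that lemma. We then take $B$ large compared with $C_2$.

For $-\delta/\gamma\le x\le0$, with $\delta$ small, Eq. (4) gives

$$
u(0,x)-u_0(\check v(x))\le C\gamma\Lambda-\nu\gamma|x|.
$$

On a space-time window of size $3C_2\Lambda$, the variation of $v$ and of this bound is at most $C\gamma\Lambda$. These constants do not depend on $B$. For $x\le-B\Lambda/4$ and $B$ large, a margin of at least $\gamma$ remains, so these points are also low at time $C_2\Lambda$. Further back the initial margins are of order one, except near the ends of $[-\ell_b,y_-]$. Lemma 2 gives the stated pattern. ∎

### D. Critical width

**Proposition 4.** *In the setting of Proposition 3(ii), suppose $y_-=-\ell_*$, and put*

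$$
p=\frac{v_*-\check v(x_-)}{a}\sqrt{\frac{3}{2\alpha\gamma}}.\tag{24}
$$

*Fix $\delta>0$. For small $\gamma$ the pulse is quenched if $p\le p_c-\delta$, and the excitation survives if $p\ge p_c+\delta$.*

*Proof.* We derive (7), with an error bound, on $t\le\rho/\gamma$. Here $\rho$ is small and fixed, and the constants $C$ do not depend on it. Measure $x$ from $x_-$. The stationary front of (2) at $w=v_*$ is

$$
\Phi(x)=u_*-a\tanh(ax/\sqrt2),\qquad \int\Phi'^2\,dx=\frac{2\sqrt2}{3}a^3.
$$

*Formation of the front.* Along a subsequence, $u$ converges locally uniformly for $t>1$ to a bounded solution of (2) with $w=v_*$. By Lemma 2, its lower limit as $x\to-\infty$ exceeds $u_*$, and its upper limit as $x\to+\infty$ is less than $u_*$.

By the theorem of Fife and McLeod [20], such a solution converges uniformly to a translate of $\Phi$ as $t\to\infty$. Their statement concerns data between the two stable states. Its proof also covers bounded data, since comparison with the kinetics brings the solution arbitrarily close to that range.

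Using Lemma 2 for large $|x|$, we obtain a fixed time $t_0$ at which $u$ is within $C\rho$ of this translate on $|x|\le4\rho/\gamma$. Outside that interval, replace $u(t_0,\cdot)$ by the translate and the forcing $v$ by $v_*$. Call the new forcing $\tilde v$ and the resulting solution of the voltage equation $\tilde u$. The barrier in Lemma 2 gives $u-\tilde u=O(e^{-\rho/\gamma})$ for $|x|\le\rho/\gamma$ and $t_0\le t\le\rho/\gamma$.

*Control of its shape.* Write

$$
\tilde u=\Phi(\xi)+r(t,\xi),\qquad \xi=x-X(t),\qquad \int r\Phi'\,d\xi=0,
$$

and put $F=\tilde v-v_*$. With $\mathcal L=\partial_\xi^2+f'(\Phi)$,

$$
r_t=\mathcal Lr+X'(\Phi'+r_\xi)-F+O(r^2),\tag{25}
$$

$$
X'\int(\Phi'^2-r\Phi'')\,d\xi=\int\big(F+O(r^2)\big)\Phi'\,d\xi.\tag{26}
$$

The spectrum of $\mathcal L$ is $\{0,-3a^2/2\}\cup(-\infty,-2a^2]$, and its kernel is spanned by $\Phi'$. Let $\Pi$ be the projection which removes this mode, and let $\|r\|_k=\sup|r(\xi)|\operatorname{sech}(k\xi)$. The standard estimates for sectorial operators [21] give

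$$
\|e^{t\mathcal L}\Pi\|_k\le Ce^{-\nu t},\qquad \|e^{t\mathcal L}\Pi\,\partial_\xi\|_k\le Ct^{-1/2}e^{-\nu t}.
$$

They hold for $k=0$ and for a small fixed $k>0$, because the weight changes only the lower-order coefficients, by $O(k)$.

Since $\|F\|_0\le C\rho$, variation of constants in (25) and a continuity argument give $\|r\|_0+|X'|\le C\rho$ up to time $\rho/\gamma$. In particular $|X|\le C+C\rho t$. Define

$$
n(t)=|\check v(x_-)-v_*|+\sqrt\gamma+\gamma t.
$$

Equation (13) gives $\|F\|_k\le Cn(t)$. The terms $X'r$ and $r^2$ have weighted norm at most $C\rho\|r\|_k$. A second application of variation of constants therefore gives

$$
\|r\|_k\le C\big(e^{-\nu(t-t_0)/2}+n(t)\big).
$$

The exponential is negligible for $t\ge t_1:=\Lambda^2$. Equation (26) then becomes

$$
X'=-\frac{3}{\sqrt2a^2}\int F\,\frac{|\Phi'|}{2a}\,d\xi+O(\rho n).\tag{27}
$$

*The memory term.* Integrate the second equation of (1), using $\|r\|_0+\|F\|_0\le C\rho$. For $|\xi|\le\rho/(2\gamma)$ this gives

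$$
F=\check v(x_-)-v_*+\gamma\int_{t_1}^t\big[\alpha\Phi\big(\xi+X(t)-X(t')\big)-v_*\big]dt'+O(\rho n+\gamma|\xi|).
$$

Larger $|\xi|$ contribute an exponentially small amount to (27). Substitute into (27), and use

$$
\frac12\int\tanh(\xi+z)\operatorname{sech}^2\xi\,d\xi=\coth z-\frac{z}{\sinh^2z}=M(z).\tag{28}
$$

In the variables $Z=aX/\sqrt2$ and $s=\sqrt{3\alpha\gamma/2}\,(t-t_1)$, we obtain (7) with $p$ given by (24) and an error of at most $C\rho(1+|p|+s)$.

Choose $\rho$ small enough for Lemma 1. After a time $O(\gamma^{-1/2})$ we then have $X'\ge\nu\gamma t$ if $p\ge p_c+\delta$, and $X'\le-\nu\gamma t$ if $p\le p_c-\delta$. The curves $\gamma(x_-+X(\tau/\gamma))$ are uniformly Lipschitz, so a subsequence converges to a curve $\Gamma$. Since $\|r\|_0\le C\rho$, the voltage is high to the left of $\Gamma$ and low to its right, within a fixed distance. Proposition 2(ii) completes the proof. ∎

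*Proof of Theorem 2.* If the theorem were false, there would be a sequence of counterexamples satisfying (11) with $\gamma\to0$ and $|x_+|\to\infty$. We may assume that each inequality in (12) either holds along the whole sequence or fails along it, and that $\gamma x_-\to y_-\in[-\infty,\infty]$.

If $A<A_\gamma$, Proposition 3(i) gives survival. If $x_+\to-\infty$ or $y_-\ge0$, the perturbation leaves untouched a plateau interval of diverging length within $o(1/\gamma)$ of the front. At $t=1$, $u$ is high on the middle third of that interval and low for $x\ge\Lambda$. Proposition 1 gives survival.

In all other cases Proposition 3(ii) gives the pattern $[-\ell_b,y_-]$. If $y_->-\ell_*$, Proposition 1 gives survival. If $y_-<-\ell_*$, Proposition 2(i) gives quenching.

Finally, suppose $y_-=-\ell_*$. Since $V'(-\ell_*)=-\alpha a(1+g)/c_0$, Eqs. (4), (9) and (24) give

$$
p=(1+o(1))\,\frac{p_c}{b}\,\sqrt\gamma\,\Big(x_-+\frac{\ell_*}{\gamma}\Big)+o(1).
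$$

By (11), $p-p_c$ is bounded away from zero and has the sign of $x_-+W_\gamma$. Proposition 4 gives the asserted outcome. Thus no sequence of counterexamples exists. ∎

## V. Discussion

Theorem 2 explains the wedge observed in Ref. [1]. One side expresses the need to cover the front, and the other the need to reach back almost to the Maxwell point. A larger amplitude cannot make up for insufficient width, because the cubic kinetics remove any hyperpolarization in bounded time while $v$ changes by only $O(\gamma)$. The correction to the width is negative because a stalled front raises the recovery variable beneath itself, which favours retreat.

Reference [1] uses $\alpha=0.37$ and $\beta=0.131655$. For these values, (3), (8) and (9) give

$$
\ell_*\approx0.0923,\qquad g\approx0.407,\qquad 0.62<p_c<0.72,\qquad 0.31<b<0.36.
$$

The table compares the resulting widths with those reported there. No parameter is fitted.

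| $\gamma$ | $\ell_*/\gamma$ | $W_\gamma$ from (8) and (9) | Simulations of Ref. [1] |
|---|---|---|---|
| $10^{-3}$ | 92 | 81 to 83 | about 79 |
| $10^{-2}$ | 9.2 | 5.7 to 6.1 | about 2 |

In both cases the remaining discrepancy is a few length units, comparable to the thickness of the front. The theorem itself gives no error bound at a specified $\gamma$.

The limiting amplitude $1-\beta$ was suggested in Ref. [1] from the nullclines, where its drift with $\gamma$ was also noted. Theorem 2 proves the limit and identifies the sign, order and coefficient of the drift. This expansion is much slower to become accurate than that of the width. At $\gamma=10^{-3}$ the limit is $0.87$, the reported amplitude is about $0.8$, and (10) gives $0.58$. The logarithmic term should therefore not be used as a numerical predictor at that value of $\gamma$.

Reference [1] left open the construction of optimal perturbations. Among nondegenerate slowly varying envelopes, Theorem 1 settles this in the limit $\gamma\to0$. Every quenching envelope dominates $\Delta\,\mathbf 1_{[-\ell_*,0]}$ almost everywhere, and arbitrarily small enlargements of that function quench. For each $j>0$, the infimum of $\int h(\gamma x)^j\,dx$ in this class is therefore

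$$
\frac{c_0}{\gamma}\int_0^{v_*}\frac{\big(u_+(w)-u_0(w)\big)^j}{\alpha u_+(w)-w}\,dw.
$$

By contrast, a stimulus of bounded width and amplitude is enough to start a front in resting tissue. The factor $1/\gamma$ quantifies the observation in Ref. [1] that quenching is much more expensive than ignition.

## VI. Conclusions

We have proved asymptotically sharp conditions for quenching the stable FitzHugh–Nagumo pulse. The critical amplitude for a slowly varying envelope is given by (5), and the rectangular thresholds are given to two terms by (9) and (10). All constants are explicit except $p_c$, which is defined by a scalar equation and confined to a narrow interval by (8). The results complement the linear theory, which remains the appropriate tool when the slow and fast pulses are close.

We have not determined the outcome inside the strips excluded by (11), where a solution may linger near an unstable state. Survival has been proved as permanent propagation, without showing convergence to a translate of the pulse. The Mitchell–Schaeffer pulse trains of Ref. [1] are also outside the present analysis. The barriers and the memory equation should have counterparts for those kinetics, but the cancellation used in Lemma 4 would need a replacement.

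## Appendix

### A. Estimates for the stable pulse

Ahead of the front, the orbit lies on the one-dimensional strong stable manifold of the rest state. This manifold depends continuously on $(\check c,\gamma)$ up to $\gamma=0$, so $\check u$ decays exponentially for $x\ge0$, uniformly in $\gamma$. The formula

$$
\check v(x)=\frac{\alpha\gamma}{\check c}\int_x^\infty e^{-\gamma(x'-x)/\check c}\,\check u(x')\,dx'
$$

then gives $\check v=O(\gamma)$ for $x\ge0$. Everywhere, $\check v'$ and $\check v''$ are $O(\gamma)$.

On the plateau, for $x\le-R$ with $R$ large, $r=\check u-u_+(\check v)$ is small. It satisfies

$$
r''+\check c\,r'-k(x)r=O(\gamma),\qquad k\ge\nu>0.
$$

Exponential barriers from both ends give $r=O(\gamma)$ for $-(\ell_b-\delta)/\gamma\le x\le-\gamma^{-1/2}$.

On $[-\gamma^{-1/2},-R]$ the coefficient $k$ is close to $1-\beta$, which exceeds $\lambda+c_0\sqrt\lambda$. Hence $-C\gamma-Ce^{\sqrt\lambda x}$ is a lower barrier. The limiting front lies strictly below $1$, so $r<0$ on $[-R,0]$, and $C\gamma$ is an upper barrier.

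It follows that $\int|r|\,dx=O(1)$ over the range in (4). Integrating $\check c\,\check v'=-\gamma(\alpha u_+(\check v)-\check v+\alpha r)$, with $\check c=c_0+O(\gamma)$, gives $\check v=V(\gamma x)+O(\gamma)$.

### B. The stalled front: proof of Lemma 1

By (28), $M$ is odd, $|M|<1$ and $0<M'\le2/3$. Thus (7) has a global solution, unique up to an additive constant and continuous in $p$.

There is a comparison principle for velocities. Suppose $Z_1$ and $Z_2$ solve (7) with $p$ replaced by continuous functions $p_1(s)>p_2(s)$. As long as $Z_1'>Z_2'$, the memory integral of $Z_1$ is the larger one. Hence $Z_1'-Z_2'\ge p_1-p_2$ throughout.

Differentiating (7) gives

$$
Z''=-g+Z'\int_0^sM'\big(Z(s)-Z(\sigma)\big)\,d\sigma.
$$

Every zero of $Z'$ is therefore transversal, and $Z'$ stays negative afterwards. The set of $p$ for which $Z'$ becomes negative is open, and by comparison it is an interval $(-\infty,p_c)$.

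While $Z'>0$ we have $Z''\le-g+2sZ'/3$, so

$$
e^{-s^2/3}Z'\le p-g\int_0^se^{-\sigma^2/3}\,d\sigma.
$$

This proves the lower bound in (8). Conversely, as long as $Z'\ge\omega>0$,

$$
Z'(s)\ge p+\frac{\omega s\coth(\omega s)-1}{\omega}-gs.\tag{29}
$$

Let $I$ be the maximum in (8). The right side is at least $p-I/\omega$. Taking $\omega=\sqrt I$ shows that $Z'>\omega$ persists if $p>2\sqrt I$. This proves the upper bound.

Now allow the stated error, choosing first $s_1$ large and then $\rho_0$ small. If $p\ge p_c+\delta$, comparison with the exact solution for $p_c$ gives $Z'\ge\delta/2$ on $[0,s_1]$. While this bound persists, (29) with the error included gives

$$
Z'\ge(1-g-\rho_0)s-2/\delta-1.
$$

For $s\ge s_1$ the right side exceeds both $\delta/2$ and $(1-g)s/2$. The bound therefore persists, and the first claim follows.

If $p\le p_c-\delta$, compare with the exact solution for $p_c-\delta/2$. This gives $Z'<0$ on $(s_0,s_1]$, where $s_0$ depends only on $\delta$ and $g$. While $Z'$ stays negative, the integral of $M$ is at most $s_0$. Hence $Z'\le C+s_0-(g-\rho_0)s\le-gs/2$ for $s\ge s_1$. ∎

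### C. The leading edge: proof of Lemma 5

The argument compares the energy released by an advancing disturbance with the energy it must dissipate. This idea comes from the variational treatment of bistable fronts by Gallay and Risler [22]. Define

$$
P(u)=\int_{u_-(w)}^u(w-f(u'))\,du',\qquad \chi(x)=\exp\!\big(-\operatorname{dist}(x,[0,c_1T])/\sqrt T\big),
$$

$$
H(t)=\int\chi\,\big(\tfrac12u_x^2+P(u)\big)\,dx,\qquad D(t)=\int\chi\,u_t^2\,dx.
$$

All estimates below are uniform in the solution and in $w\in[0,w_1]$, as $T\to\infty$.

By Lemma 2 and parabolic regularity, $u-u_-(w)$ and $u_x$ are $O(e^{-\nu\sqrt T})$ at time $\sqrt T$ on $x\ge3\sqrt T$. Hence $H(\sqrt T)\le C\sqrt T$. Also,

$$
H'=-D-\int\chi'u_xu_t\,dx\le-\tfrac12D+\frac{C}{\sqrt T}.
$$

Therefore

$$
\frac12\int_{\sqrt T}^{t}D\le C\sqrt T-H(t),\qquad \sqrt T\le t\le2T.\tag{30}
$$

Since $H\ge-CT$, there is $t'\in[T,2T]$ with $D(t')\le C$. Suppose that both (a) and (b) fail at $t'$.

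*Failure of (b) makes the dissipation small.* For $w<v_*$, every bounded stationary solution of (2) other than $u_+(w)$ lies on or inside the homoclinic loop of $u_-(w)$. It therefore satisfies $P(u)\ge u_x^2/2\ge0$. By compactness, for each $\delta>0$ there are $\delta',R'>0$ such that

$$
x\in[0,c_1T],\quad \int_{x-R'}^{x+R'}u_t(t',x')^2\,dx'\le\delta'\quad\Longrightarrow\quad P(u(t',x))\ge-\delta.
$$

Indeed, a sequence of counterexamples would converge locally to $u_+(w)$, and (b) would hold. The points which violate the integral condition have measure at most $C(\delta)D(t')$. Thus $H(t')\ge-\delta c_1T-C\sqrt T-C(\delta)$. As $\delta$ is arbitrary, (30) gives

$$
\int_{\sqrt T}^{t'}D=o(T).\tag{31}
$$

*Failure of (a) makes the dissipation large.* For $3\sqrt T\le x\le c_1T$, let $s(x)$ be the first time after $\sqrt T$ at which $\sup_{[x,\infty)}u=\mu$. Then $s$ is nondecreasing and $s(x)\le t'$. Between times $\sqrt T$ and $s(x)$, comparison gives

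$$
u(t,x')\le\frac\mu4+\frac{3\mu}{4}e^{-\sqrt{\nu_0}(x'-x)}\qquad(x'\ge x).
$$

Consequently $u(s(x),x)=\mu$ and $u(s(x),x+d)\le\mu/2$, where $d=(\ln3)/\sqrt{\nu_0}$. The value at $x+d$ therefore rises by at least $\mu/2$ between $s(x)$ and $s(x+d)$, so

$$
\frac\mu2\le\big(s(x+d)-s(x)\big)^{1/2}\Big(\int_{\sqrt T}^{t'}u_t(t,x+d)^2\,dt\Big)^{1/2}.
$$

Integrate over $3\sqrt T\le x\le c_1T-d$. The integral of $s(x+d)-s(x)$ is at most $2Td$, and the Cauchy–Schwarz inequality gives

$$
\Big(\frac{\mu c_1T}{4}\Big)^2\le2Td\int_{\sqrt T}^{t'}D.
$$

This contradicts (31) for large $T$. ∎
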